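\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ld}{L^2_{\rm div}}
\newcommand{\ue}{\underline e}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\langle #1\rangle}
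\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eventual regularity and decay to equilibrium\\ for heat-conducting power-law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an incompressible fluid in an insulated vessel in $\R^d$. The viscosity depends on the temperature and on the shear rate, with power-law index $r>1$, and friction heats the fluid. For $r\ge 2d/(d+2)$ we prove that every weak or measure-valued solution becomes a strong solution after a finite time. It then converges to the state of maximal entropy in $C^1$, at the exponential rate given by the linearized problem. The data may be arbitrarily large. This extends Leray's theorem on eventual regularity to the three-dimensional Navier--Stokes--Fourier system and to all indices $r\ge 6/5$.

The proof rests on two entropy entropy-production estimates for entropies that are concave powers of the internal energy. The second estimate is taken relative to a strong solution, which is corrected infinitely often in finite time. In even dimensions $d\ge4$ we show that the bound on $r$ is sharp.
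\end{abstract}

\noindent MSC: 35Q35, 35B65, 35B40, 76A05.

\section{Introduction}

The aim of this paper is to obtain regularity for large times from the entropy method. We consider the velocity $u$ and the internal energy $e$ of an incompressible fluid in a bounded domain $\Omega\subset\R^d$,
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_tu+\dv(u\otimes u)+\nabla\pi&=\dv\bS(e,Du),\qquad \dv u=0,\label{eq:sys1}\\
\partial_te+u\cdot\nabla e&=\dv\big(\kappa(e)\nabla e\big)+\bS(e,Du):Du,\label{eq:sys2}\\
u=0,\quad\partial_ne&=0\quad\text{on }\partial\Omega .
\end{align}
\end{subequations}
Here $Du$ is the symmetric part of $\nabla u$, and $e$ is proportional to the temperature. The model stress is
\begin{equation}\label{eq:carreau}
\bS(e,A)=2\nu_0(e)\,(1+|A|^2)^{(r-2)/2}A,\qquad r>1,
\end{equation}
and $r=2$ gives the Navier--Stokes--Fourier system.

Leray \cite{Ler34} proved that weak solutions of the three-dimensional Navier--Stokes equations are regular for large times. The dissipation makes $\|\nabla u\|_{L^2}$ small at some instant, and small data in $H^1$ generate a strong solution. This argument needs the dissipation to control a critical or subcritical norm; see \cite{JW14} for the restriction that this imposes on fractional dissipation. It does not apply to \eqref{eq:sys}. The viscosity depends on $e$, so the critical norm for $e$ scales like $L^\infty$, while the source in \eqref{eq:sys2} is merely integrable. For $r\ne2$ the viscosity also depends on $Du$, which is only bounded in $L^r$. To our knowledge it has remained open whether Leray's theorem holds for \eqref{eq:sys}, even for $d=3$ and $r=2$.

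Global weak solutions of \eqref{eq:sys} were constructed, under various boundary conditions, in \cite{Lio96,FM06,BFM09} for $r=2$ and in \cite{BMR09} for $d=3$ and $r>9/5$. Much less is known about their regularity. Partial regularity of the velocity is studied in \cite{Con09} under local energy inequalities, and continuity of the temperature in time with values in $L^1$ was obtained recently in \cite{BKW25} for $d=2$ and $r\ge2$. The closest results on the long-time behavior concern a prescribed wall temperature. For that problem, Abbatiello, Bul\'\i\v cek and Kaplick\'y proved exponential decay in an integral metric for $d=3$ and $r>11/5$ in \cite{ABK24}, and convergence to the steady state for smaller $r$ in \cite{ABK}. These works do not give regularity.

For isothermal fluids, the existence theory covers the range $r>2d/(d+2)$, see \cite{MNRR96,DRW10}, and below this range the energy solutions are not unique \cite{BMS21}. On the three-dimensional torus, strong solutions are known for large data if $r\ge11/5$ and for small data if $r>5/3$, see \cite{MNRR96}, and for short times if $r>7/5$, see \cite{BDR10}. The stability of the rest state under small regular perturbations is proved in \cite{Ama94}.

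We prove eventual regularity for \eqref{eq:sys} in every dimension $d\ge2$, for all $r>1$ with
\begin{equation}\label{eq:r}
r\ge\frac{2d}{d+2}.
\end{equation}
Theorem \ref{thm:main} provides a time $T_*$ after which every solution is strong and satisfies
\[
\|u(t)\|_{C^1}+\|e(t)-e_*\|_{C^1}\le C\exp(-\lambda t).
\]
Here $\lambda$ is the spectral gap of the linearization at the equilibrium $(0,e_*)$. The time $T_*$ and the constant $C$ depend on the solution only through its total energy and a lower bound for $e$. The solution has to satisfy the momentum equation, the entropy inequality and the conservation of total energy. No local energy inequality is needed. For even $d\ge4$, Theorem \ref{thm:sharp} shows that \eqref{eq:r} cannot be relaxed. We do not know whether $r=6/5$ is the threshold for $d=3$.

Our starting point is the work of Haskovec, Hittmeir, Markowich and Mielke \cite{HHMM} on energy-reaction-diffusion systems. They take the internal energy as the unknown, so that the entropy is concave and the equilibrium is its maximizer at fixed energy. They also replace the entropy $\ln e$, whose production is too weak, by $\sqrt e$, whose production controls the energy through a Sobolev embedding. We use this idea twice, with the power $e^\sigma$ for $\sigma=1-1/d$. Relative to the equilibrium, it gives exponential decay of the entropy. Relative to a strong solution, it shows that the energy stored in hot regions is of \emph{higher order} than the relative entropy.

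To explain how such a gain produces regularity, we drop the temperature for a moment and take $r<2$. Let $v$ be a small strong solution, put $w=u-v$, and suppose that $\|w\|_{L^2}^2\le\rho$ at some time. By weak--strong stability, the dissipation of $w$ is at most $C\rho/\tau$ at some instant within the next $\tau$ units of time. Let $P_N$ project onto the Stokes eigenfunctions with eigenvalue at most $N$. At that instant
\[
\|w-P_Nw\|_{L^2}^2\le C\Big(\frac{\rho}{N\tau}+\Big(\frac\rho\tau\Big)^{2/r}\Big).
\]
The last term comes from the large shear rates. It uses the embedding $W^{1,r}\subset L^2$, which is condition \eqref{eq:r}. We now restart the strong solution from $v+P_Nw$. This changes it by at most $CN^d\sqrt\rho$ in $C^2$. For a large constant $\Lambda$, the step can be repeated with
\[
\tau\sim2^{-k},\qquad N\sim\Lambda2^k,\qquad\rho\sim\Lambda^{-k},\qquad k=0,1,2,\dots
\]
Both the waiting times and the corrections are summable. Hence the strong solutions converge, and after a finite time their limit equals $u$.

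Three further ideas are borrowed. The relative entropy with respect to a strong solution is the incompressible form of the functional of Feireisl and Novotn\'y \cite{FN12}. Splitting the data into a regular part and a part of finite energy goes back to Calder\'on \cite{Cal90}. The summable waiting times are modeled on De Giorgi's iteration.

The paper is organized as follows. Section \ref{s:model} introduces the solutions and their entropies and proves global existence. In Section \ref{s:decay} we derive the first entropy entropy-production estimate. Section \ref{s:reg} contains the second estimate, the iteration and the main theorem. Section \ref{s:sharp} treats $r<2d/(d+2)$, and Appendix \ref{s:app} collects three auxiliary inequalities.

\section{Heat-conducting fluids and their entropies}\label{s:model}

\subsection{The model and its solutions}

Let $\Omega\subset\R^d$, $d\ge2$, be bounded, open and connected, with smooth boundary and $|\Omega|=1$. Integrals without a domain are taken over $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The space $\Ld$ is the $L^2$-closure of the smooth, compactly supported, divergence-free fields. Its elements are orthogonal to the gradients of all $H^1$ functions. We denote the Stokes operator on $\Ld$ by $\cA$. For $N>0$, we let $P_N$ and $Q_N$ be the spectral projections of $\cA$ and of the Neumann operator $-\Delta$ associated with $[0,N]$.

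We assume that $\bS(e,A)=2\nu(e,|A|^2)A$, with $\nu\in C^2((0,\infty)\times[0,\infty))$, and that $\kappa\in C^2((0,\infty))$. Moreover, we fix $r>1$ and assume that for every $a>0$ there is $c_a>0$ such that
\begin{equation}\label{eq:ass}
\begin{aligned}
c_a\le\kappa(e)&\le c_a^{-1},\\
\big(\bS(e,A)-\bS(e,B)\big):(A-B)&\ge c_a(1+|A|+|B|)^{r-2}|A-B|^2,\\
|\bS(e,A)-\bS(e,B)|&\le c_a^{-1}(1+|A|+|B|)^{r-2}|A-B|
\end{aligned}
\end{equation}
for all $e\ge a$ and all symmetric matrices $A,B$. The stress \eqref{eq:carreau} satisfies these conditions if $\nu_0$ is of class $C^2$ and obeys the same bounds as $\kappa$.

As in \cite{MNRR96}, we allow the shear rate to be described by a measurable family $\mu=(\mu_{t,x})$ of probability measures on the symmetric matrices. We write
\[
\av{g(A)}=\int g(A)\,\mu_{t,x}(\mathrm dA),\qquad\Sigma=\av{\bS(e,A):A},\qquad\eta=\ln e .
\]

\begin{definition}\label{def:sol}
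Let $E>0$ and $\ue>0$. A triple $(u,e,\mu)$ is a \emph{solution} of \eqref{eq:sys} with energy $E$ and lower bound $\ue$ if the following conditions hold.
\begin{itemize}
\item[(i)] We have $u\in L^\infty(0,\infty;\Ld)\cap L^r_{\rm loc}(0,\infty;W^{1,r}_0)$, $\av A=Du$ and $\av{|A|^r}\in L^1_{\rm loc}(0,\infty;L^1)$. Moreover $e\in L^\infty(0,\infty;L^1)$, $e\ge\ue$ and $\eta\in L^2_{\rm loc}(0,\infty;H^1)$.
\item[(ii)] For almost every $t>0$ we have $\int(\frac12|u|^2+e)=E$.
\item[(iii)] For all divergence-free $\varphi\in C^1_c((0,\infty)\times\overline\Omega;\R^d)$ vanishing on $\partial\Omega$,
\[
\int_0^\infty\!\!\int\Big(u\cdot\partial_t\varphi+u\cdot(u\cdot\nabla)\varphi-\av{\bS(e,A)}:D\varphi\Big)=0 .
\]
\item[(iv)] For all nonnegative $\phi\in C^1_c((0,\infty)\times\overline\Omega)$,
\[
\int_0^\infty\!\!\int\Big({-}\eta\,\partial_t\phi+\phi\,u\cdot\nabla\eta+\kappa(e)\nabla\eta\cdot\nabla\phi\Big)\ge\int_0^\infty\!\!\int\phi\Big(\frac\Sigma e+\kappa(e)|\nabla\eta|^2\Big).
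\]
\end{itemize}
It is a \emph{weak solution} if $\mu=\delta_{Du}$.
\end{definition}

Decreasing $\ue$ if necessary, we assume $\ue\le E/2$. We fix an exponent $p\in(d+2,\infty)$. The constants $c,C,K,K_i>0$ below depend only on $\Omega,\nu,\kappa,r,p,\ue$ and $E$.

The dissipation is measured by $\Phi(W)=(1+|W|)^{r-2}|W|^2$. For $e\ge\ue$, $|B|\le1$ and $W=A-B$, assumption \eqref{eq:ass} gives
\begin{equation}\label{eq:Phi}
\big(\bS(e,A)-\bS(e,B)\big):W\ge c\,\Phi(W),\qquad|\bS(e,A)-\bS(e,B)|\le C(1+|W|)^{r-2}|W| .
\end{equation}
In particular, $\Sigma\ge c\av{\Phi(A)}$.

\subsection{A family of entropies}

Condition (iv) involves only the physical entropy $\ln e$. We first show that it implies a balance for a whole family of entropies. We set $\nabla e:=e\nabla\eta$.

\begin{lemma}\label{lem:family}
Let $s\in C^2([\ue,\infty))$. Suppose that $s'$ is nonnegative and bounded, and that $s''\le0$ outside a bounded interval. Then every solution satisfies $s''(e)|\nabla e|^2\in L^1_{\rm loc}(0,\infty;L^1)$ and, in the sense of distributions on $(0,\infty)$,
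\begin{equation}\label{eq:family}
\ddt\int s(e)\ge\int\Big(s'(e)\Sigma-\kappa(e)s''(e)|\nabla e|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $s'$ has bounded support, and put $\beta=s\circ\exp$. Let
\[
F=\kappa(e)\nabla\eta,\qquad g=\Sigma/e+\kappa(e)|\nabla\eta|^2-u\cdot\nabla\eta .
\]
Locally in time, $F\in L^2$ and $g\in L^1$. Let the index $\epsilon$ denote convolution in time with a nonnegative mollifier supported in $(-\epsilon,\epsilon)$. For $t>\epsilon$, condition (iv) gives
\[
\int\big(\phi\,\partial_t\eta_\epsilon+F_\epsilon\cdot\nabla\phi\big)\ge\int g_\epsilon\phi
\]
for nonnegative $\phi\in C^1(\overline\Omega)$, and by approximation for nonnegative $\phi\in H^1\cap L^\infty$. We choose $\phi=\beta'(\eta_\epsilon(t))$. Since $\beta'$ and $\beta''$ are bounded and continuous, the limit $\epsilon\to0$ yields
\[
\ddt\int\beta(\eta)\ge\int\big(\beta'(\eta)g-\beta''(\eta)\kappa(e)|\nabla\eta|^2\big).
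\]
The transport term $\int u\cdot\nabla\beta(\eta)$ vanishes. As $\beta'(\eta)=es'(e)$ and $\beta'(\eta)-\beta''(\eta)=-e^2s''(e)$, this is \eqref{eq:family}.

In the general case, let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Define $s_j$ by $s_j(\ue)=s(\ue)$ and $s_j'=s'\chi(\cdot/j)$. Then $-s_j''\ge-s''\chi(\cdot/j)$. We pass to the limit in \eqref{eq:family} for $s_j$, by dominated convergence on the left and by monotone convergence on the right. This also proves the integrability.
\end{proof}

Together with (ii), the choice $s(e)=e$ gives the kinetic energy inequality
\begin{equation}\label{eq:kin}
\ddt\,\frac12\|u\|_2^2\le-\int\Sigma .
\end{equation}

We let $\cG\subset(0,\infty)$ be the set of Lebesgue points of $t\mapsto(u(t),e(t))\in L^2\times L^1$. Its complement is a null set, and (ii) and $e\ge\ue$ hold at every $t\in\cG$. All the functionals that we differentiate below are continuous in $t$ and Lipschitz in $(u,e)$ on bounded subsets of $L^2\times L^1$ with $e\ge\ue$. Hence a distributional inequality for such a functional on $(a,b)$ can be integrated between any two points of $\cG\cap[a,b]$. It matters that $\cG$ does not depend on the functional.

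\subsection{Maximum entropy principle and relative entropies}

Put $e_*=E$. If $s$ is increasing and strictly concave, then (ii) gives
\begin{equation}\label{eq:bregman}
s(e_*)-\int s(e)=\frac{s'(e_*)}2\|u\|_2^2+\int\Big(s(e_*)+s'(e_*)(e-e_*)-s(e)\Big).
\end{equation}
Thus $(0,e_*)$ is the unique maximizer of each of these entropies at energy $E$. For a pair $(v,\vt)$ with $e_*/2\le\vt\le2e_*$ we define the relative entropy
\[
\cR(u,e\,|\,v,\vt)=\int\Big(\frac12|u-v|^2+h(e,\vt)\Big),\qquad h(e,\vt)=e-\vt-\vt\ln\frac e\vt .
\]
We abbreviate $\cH=\cR(u,e\,|\,0,e_*)$. By (ii), $\cH=e_*(\ln e_*-\int\eta)$.

For $e\ge\ue$ and $e_*/2\le\vt\le2e_*$, the density $h$ is bounded above and below by constant multiples of $\min\{|e-\vt|,|e-\vt|^2\}$. With
\[
m=\min\{1,|e-\vt|\},\qquad\zeta=\ln(e/\vt),
\]
we therefore have
\begin{equation}\label{eq:h}
m^2+\zeta^2\le Ch,\qquad h\le C|e-\vt|^2,\qquad 1+e\le Ch\ \text{ if }e\ge3e_* .
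\end{equation}
For the rest of the paper we fix
\[
\sigma=1-\frac1d,\qquad\text{so that}\quad H^1(\Omega)\subset L^{2/\sigma}(\Omega).
\]

\subsection{Global existence of solutions}

The next result is not used later. It shows that Definition \ref{def:sol} admits solutions for large data, and its proof follows the usual scheme.

\begin{proposition}\label{prop:exist}
Let $r>2d/(d+2)$, $u_0\in\Ld$ and $e_0\in L^1$ with $e_0\ge\ue$. There is a solution with energy $\int(\frac12|u_0|^2+e_0)$ for which {\rm(iii)} and {\rm(iv)} hold up to $t=0$, with the initial terms given by $u_0$ and $\ln e_0$. If $\bS$ is linear in $A$, it can be taken to be a weak solution.
\end{proposition}

\begin{proof}
For large $j$, put $e_j(t)=\min\{e_0,j\}$ for $t\le0$ and $\hat e_j(t)=e_j(t-1/j)$. We solve
\begin{align*}
&\partial_tu_j=P_j\dv\big(\bS(\hat e_j,Du_j)-u_j\otimes u_j\big),\qquad u_j(0)=P_ju_0,\\
&\partial_te_j+u_j\cdot\nabla e_j=\dv\big(\kappa(\hat e_j)\nabla e_j\big)+\bS(\hat e_j,Du_j):Du_j
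\end{align*}
weakly, with no-flux conditions for $e_j$, on successive intervals of length $1/j$. On each interval the first equation is an ODE in the range of $P_j$. The second is then a linear parabolic equation with bounded coefficients and a bounded nonnegative source. Hence $e_j\ge\ue$, the total energy is conserved, and (iv) holds as an equality with $\hat e_j$ in $\bS$ and $\kappa$.

Fix $T>0$. By the kinetic energy identity and Korn's inequality, $u_j$ is bounded in $L^\infty(0,T;L^2)\cap L^r(0,T;W_0^{1,r})$. Testing with $e_j^{\sigma-1}$ bounds $e_j^{\sigma/2}$, and hence $\eta_j=\ln e_j$, in $L^2(0,T;H^1)$. The Gagliardo--Nirenberg inequality
\[
\int e_j^{\sigma+2/d}\le C\|e_j^{\sigma/2}\|_{H^1}^2\|e_j\|_1^{2/d}
\]
then bounds $e_j$ in $L^{1+1/d}((0,T)\times\Omega)$. The derivatives $\partial_tu_j$ and $\partial_t\eta_j$ are bounded in $L^1(0,T)$ with values in the duals of $D(\cA^d)$ and $H^{2d}$, respectively. Since $W^{1,r}\subset L^2$ is compact, the compactness theorem of \cite{Sim87} gives, along a subsequence, $u_j\to u$ and $\eta_j\to\eta$ in $L^2((0,T)\times\Omega)$. Consequently $e_j\to e$ and $\hat e_j\to e$ in $L^1$, and (ii) follows.

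Let $\mu$ be the Young measure generated by a further subsequence of $Du_j$. The stresses are bounded in $L^{r'}$, so they converge weakly to $\av{\bS(e,A)}$. The right-hand side of (iv) is lower semicontinuous, which proves (iv). We obtain (iii) first for combinations of eigenfunctions and then for compactly supported smooth fields, which lie in $D(\cA^d)$. The general case follows by density, because $u\otimes u\in L^q((0,T)\times\Omega)$ for some $q>1$. If $\bS$ is linear in $A$, Jensen's inequality allows us to replace $\mu$ by $\delta_{Du}$.
\end{proof}

\section{Decay of the relative entropy}\label{s:decay}

In this section and the next we assume \eqref{eq:r}. We fix $r_0\in(1,2)$ with $2d/(d+2)\le r_0\le r$.

The production of the physical entropy controls $\ln e$ in $H^1$, which gives no bound on $e$ in $L^1$. Following \cite{HHMM}, we pass to a power. For $s(e)=e+e^\sigma$ we set
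\[
\cL=s(e_*)-\int s(e),\qquad\cP=\int\Big(\Sigma+\sigma(1-\sigma)\kappa(e)e^{\sigma-2}|\nabla e|^2\Big).
\]
Lemma \ref{lem:family} gives $\ddt\cL\le-\cP$. For this $s$, the last integrand in \eqref{eq:bregman} is comparable to $\min\{|e-e_*|,|e-e_*|^2\}$. Hence
\begin{equation}\label{eq:LH}
c\,\cH\le\cL\le C\,\cH .
\end{equation}

\begin{proposition}[Entropy entropy-production estimate I]\label{prop:EEP1}
Every solution satisfies $\cL\le K\cP$ for almost all $t$. Consequently,
\begin{equation}\label{eq:decay}
\cH(t)\le C\exp(-ct)\qquad\text{for all }t\in\cG .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=\int\av{\Phi(A)}$, so that $\delta\le C\cP$. We apply Lemma \ref{lem:proj} with $N$ equal to half the first eigenvalue of $\cA$, for which $P_N=0$. This gives $\|u\|_2^2\le C(\delta+\delta^{2/r_0})$. Since also $\|u\|_2^2\le2E$, we obtain $\|u\|_2^2\le C\delta\le C\cP$.

Let $\bar e=\int e$. Lemma \ref{lem:sob}, applied to $e^{\sigma/2}$, shows that
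\[
\bar e^{\,\sigma}-\int e^\sigma\le C\|\nabla e^{\sigma/2}\|_2^2\le C\cP .
\]
Moreover, $e_*-\bar e=\frac12\|u\|_2^2$ and $s'$ is bounded on $[\ue,\infty)$. Therefore
\[
\cL=s(e_*)-s(\bar e)+\bar e^{\,\sigma}-\int e^\sigma\le K\cP .
\]
It follows that $\exp(t/K)\cL(t)$ is nonincreasing on $\cG$. Since $\cL\le s(e_*)$, estimate \eqref{eq:decay} follows from \eqref{eq:LH}.
\end{proof}

\section{Eventual regularity and convergence to equilibrium}\label{s:reg}

\subsection{Reference solutions}

We write a strong solution $(v,\vt)$ of \eqref{eq:sys} as $V=(v,\vt-e_*)$, and we also write $\cR(u,e\,|\,V)$ for the relative entropy. Let
\begin{align*}
X_0&=L^p_{\rm div}\times L^p,\\
X_1&=\big\{(v,y)\in X_0\cap W^{2,p}:\ v=0,\ \partial_ny=0\text{ on }\partial\Omega\big\},
\end{align*}
and let $X=(X_0,X_1)_{1-1/p,\,p}$ be the real interpolation space. Since $p>d+2$,
\[
X_1\subset X\subset W^{2-2/p,p}(\Omega)\subset C^1(\overline\Omega).
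\]
For a compact interval $J$, let $\bE(J)=W^{1,p}(J;X_0)\cap L^p(J;X_1)\subset C(J;X)$, with the norm
\[
\|V\|_{\bE(J)}=\|\partial_tV\|_{L^p(J;X_0)}+\|V\|_{L^p(J;X_1)}+\sup_{J}\|V\|_X .
\]
A \emph{strong solution} on $J$ is an element of $\bE(J)$ with $\vt>0$ that solves \eqref{eq:sys} almost everywhere, the pressure being eliminated by the Helmholtz projection.

Put $\nu_*=\nu(e_*,0)$, $\kappa_*=\kappa(e_*)$ and $\mathcal B=\operatorname{diag}(\nu_*\cA,-\kappa_*\Delta)$. We use the maximal $L^p$-regularity of the Stokes operator and the Neumann Laplacian, see \cite{GS91} and \cite[Chapters 6 and 7]{PS16}. It states that there is $M\ge1$ with the following property. For $J=[a,b]$ with $b-a\le1$, $F\in L^p(J;X_0)$ and $V_a\in X$, the problem $\partial_tV+\mathcal BV=F$, $V(a)=V_a$ has a unique solution in $\bE(J)$, and
\begin{equation}\label{eq:maxreg}
\|V\|_{\bE(J)}\le M\big(\|V_a\|_X+\|F\|_{L^p(J;X_0)}\big).
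\end{equation}
The constant is independent of $J$, since $F$ can be extended by zero to $[a,a+1]$.

\begin{lemma}\label{lem:strong}
There are $\eps_0>0$ and $L\ge1$ such that the following holds for every interval $J=[a,b]$ of length at most one.
\begin{itemize}
\item[(a)] If $\|V\|_X\le\eps_0$, then $|\vt-e_*|\le e_*/2$ and $|\nabla v|+|\nabla\vt|\le1$ in $\Omega$.
\item[(b)] If $\|V_a\|_X\le\eps_0/L$, there is a strong solution with $V(a)=V_a$ and $\|V\|_{\bE(J)}\le\eps_0$.
\item[(c)] Any two strong solutions of norm at most $\eps_0$ in $\bE(J)$ satisfy
\[
\|V-\widetilde V\|_{\bE(J)}\le L\|V(a)-\widetilde V(a)\|_X .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds for small $\eps_0$ because $X\subset C^1(\overline\Omega)$. We write \eqref{eq:sys} as $\partial_tV+\mathcal BV=\cN(V)$. Before the Helmholtz projection, which is bounded on $L^p$, the nonlinearity has the form $G_1(V,\nabla V)\nabla^2V+G_2(V,\nabla V)$. Near the origin, $G_1$ is Lipschitz with $G_1(0)=0$, and $G_2$ is a sum of products of two Lipschitz functions that vanish at the origin. Hence $\cN(0)=0$, and on the ball of radius $\eps_0$ in $\bE(J)$ we have
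\[
\|\cN(V)-\cN(\widetilde V)\|_{L^p(J;X_0)}\le C\eps_0\|V-\widetilde V\|_{\bE(J)} .
\]
We take $\eps_0$ so small that $MC\eps_0\le1/2$, and we put $L=2M$. Then (b) follows from \eqref{eq:maxreg} and the contraction principle, and (c) follows from \eqref{eq:maxreg} applied to the difference.
\end{proof}

A strong solution with $\|V\|_{\bE(J)}\le\eps_0$, on an interval of length at most one, is called a \emph{reference solution}. Its energy need not equal $E$.

\subsection{Stability with respect to a reference solution}

Let $(u,e,\mu)$ be a solution and $V$ a reference solution. We put
\[
w=u-v,\qquad\zeta=\ln\frac e\vt,\qquad f=\big(e^{\sigma/2}-(4e_*)^{\sigma/2}\big)_+,
\]
and we define $\cR(t)=\cR(u(t),e(t)\,|\,V(t))$ and
\[
\cD(t)=\int\Big(\av{\Phi(A-Dv)}+|\nabla\zeta|^2+|\nabla f|^2\Big).
\]
We set $\cD(t)=\infty$ on the null set of times at which $u\in W_0^{1,r}$, $\av A=Du$ or $\eta\in H^1$ fails. The last term of $\cD$ is the production of the power entropy in the hot region.

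\begin{proposition}[Stability]\label{prop:stab}
There is $K_1\ge1$ such that, for every reference solution on $[a,b]$ with $a\in\cG$,
\[
\sup_{t\in\cG\cap[a,b]}\cR(t)+\int_a^b\cD\,\mathrm dt\le K_1\cR(a).
\]
\end{proposition}

\begin{proof}
We abbreviate $B=Dv$, $W=A-B$, $q=\vt/e$ and
\[
\bS=\bS(e,A),\qquad\bS_1=\bS(e,B),\qquad\bS_0=\bS(\vt,B).
\]
The coefficients are locally Lipschitz and obey \eqref{eq:ass}, and $|B|\le1$. Therefore
\begin{equation}\label{eq:coef}
|\bS_0|+|\bS_1|+q\le C,\qquad|\bS_1-\bS_0|+|\kappa(e)-\kappa(\vt)|+|1-q|\le Cm .
\end{equation}
After multiplication by a cutoff in time, $v$ is admissible in (iii) and $\vt$ is admissible in (iv). Indeed, their time mollifications are of class $C^1$ and converge locally in $C_tC^1_x$ and in $W^{1,p}_tL^p_x$. All time derivatives below are taken in the sense of distributions on $(a,b)$.

\emph{Step 1: the velocity.} Let $I=\int(\frac12|v|^2-u\cdot v)$. By (iii),
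\[
\ddt I=\int\Big({-}w\cdot\partial_tv-u\cdot(u\cdot\nabla)v+\av\bS:B\Big).
\]
We test the equation for $v$ with $w\in\Ld\cap W_0^{1,r}$. Using $\av W=Dw$ and $\int v\cdot(u\cdot\nabla)v=0$, we find
\begin{equation}\label{eq:I}
\ddt I=-\int w\cdot(w\cdot\nabla)v+\int\av{\bS_0:W+\bS:B}.
\end{equation}
Adding \eqref{eq:kin} gives
\[
\ddt\,\frac12\|w\|_2^2\le-\int w\cdot(w\cdot\nabla)v-\int\av{(\bS-\bS_1):W}-\int\av{(\bS_1-\bS_0):W}.
\]
By \eqref{eq:Phi}, \eqref{eq:coef}, Lemma \ref{lem:young} and \eqref{eq:h}, we conclude that
\begin{equation}\label{eq:vel}
\ddt\,\frac12\|w\|_2^2+c\int\av{\Phi(W)}\le C\cR .
\end{equation}

\emph{Step 2: the physical entropy.} By (ii), we have $\cR=E+I+\int(\vt\ln\vt-\vt-\vt\eta)$. We test (iv) with $\vt$. Since $\int u\cdot\nabla(\vt\eta)=0$ and $\int\ln\vt\,u\cdot\nabla\vt=0$, this yields
\[
\ddt\int(\vt\ln\vt-\vt-\vt\eta)\le-\int\Big(\zeta\,(\partial_t\vt+u\cdot\nabla\vt)+\vt\kappa(e)\nabla\eta\cdot\nabla\zeta+q\Sigma\Big).
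\]
On the right we insert
\[
\partial_t\vt+u\cdot\nabla\vt=w\cdot\nabla\vt+\dv\big(\kappa(\vt)\nabla\vt\big)+\bS_0:B,\qquad\vt\nabla\eta=\vt\nabla\zeta+\nabla\vt .
\]
After an integration by parts and the addition of \eqref{eq:I}, we obtain
\begin{equation}\label{eq:relent}
\begin{aligned}
\ddt\cR+\int\vt\kappa(e)|\nabla\zeta|^2\le{}&-\int\big(w\cdot(w\cdot\nabla)v+\zeta\,w\cdot\nabla\vt\big)\\
&-\int\big(\kappa(e)-\kappa(\vt)\big)\nabla\vt\cdot\nabla\zeta+\int\av Z,
\end{aligned}
\end{equation}
where $Z=\bS_0:W+\bS:B-\zeta\,\bS_0:B-q\,\bS:A$. We rearrange this expression as
\begin{align*}
Z={}&-q(\bS-\bS_1):W+(1-q-\zeta)\,\bS_0:B\\
&+(\bS_0-q\bS_1):W+(1-q)(\bS-\bS_1):B+(1-q)(\bS_1-\bS_0):B .
\end{align*}
The first term is nonpositive by monotonicity. So is the second, because $q=\exp(-\zeta)\ge1-\zeta$ and $\bS_0:B\ge0$. By \eqref{eq:Phi}, \eqref{eq:coef} and Lemma \ref{lem:young}, the remaining terms are at most $C(\Phi(W)+m^2)$. Young's inequality and \eqref{eq:h} now turn \eqref{eq:relent} into
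\[
\ddt\cR+c\|\nabla\zeta\|_2^2\le C\cR+C\int\av{\Phi(W)}.
\]
We add a large multiple of \eqref{eq:vel} to absorb the last term. Since $\frac12\|w\|_2^2\le\cR$ and $b-a\le1$, Gronwall's lemma gives
\begin{equation}\label{eq:stab0}
\cR(t)+\int_a^t\!\!\int\big(\av{\Phi(W)}+|\nabla\zeta|^2\big)\le C\cR(a)\qquad\text{for }t\in\cG\cap[a,b].
\end{equation}

\emph{Step 3: the power entropy.} Choose $s\in C^2([\ue,\infty))$ nondecreasing, with $s(z)=0$ for $z\le3e_*$ and $s'(z)=z^{\sigma-1}$ for $z\ge4e_*$. We integrate \eqref{eq:family} from $a$ to $t\in\cG\cap[a,b]$ and drop the nonnegative terms $s'(e)\Sigma$ and $s(e(a))$. This gives
\[
c\int_a^t\!\!\int|\nabla f|^2\le\int s(e(t))+C\int_a^t\!\!\int_{\{3e_*\le e\le4e_*\}}|\nabla\eta|^2 .
\]
By \eqref{eq:h}, we have $s(e)\le Ch$. On the set $\{e\ge3e_*\}$ we also have
\[
|\nabla\eta|^2\le2|\nabla\zeta|^2+C\le2|\nabla\zeta|^2+Ch .
\]
Hence the right-hand side is at most $C\cR(a)$ by \eqref{eq:stab0}. Letting $t$ tend to $b$ in the time integrals completes the proof.
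\end{proof}

\subsection{Correcting the reference solution}

The next estimate bounds the relative entropy by its production with an arbitrarily small factor, at the price of a smooth correction of the reference state. We set
\[
\gamma=\min\Big\{\frac2{r_0}-1,\ \frac1\sigma-1\Big\}>0 .
\]

\begin{proposition}[Entropy entropy-production estimate II]\label{prop:EEP2}
There is $K_2\ge1$ with the following property. Let $V$ be a reference solution, and let $t\in\cG$ be a time at which $\cR(t)+\cD(t)\le\delta\le1$. For every $N\ge1$ there is $Y\in X_1$ such that
\[
\|Y\|_X\le K_2N^d\,\cR(t)^{1/2}
\]
and, provided that $\|V(t)+Y\|_X\le\eps_0$,
\[
\cR\big(u(t),e(t)\,\big|\,V(t)+Y\big)\le K_2\Big(\frac\delta N+\delta^{1+\gamma}\Big).
\]
\end{proposition}

\begin{proof}
All functions are evaluated at time $t$. We put
\[
z=\min\{e,8e_*\}-\vt,\qquad Y=(P_Nw,\,Q_Nz).
\]
Then $z^2\le Ch$, so $\|w\|_2^2+\|z\|_2^2\le C\cR$. Elliptic regularity for the Stokes and Neumann problems and the embedding $H^{2d}\subset C^2(\overline\Omega)$ give
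\[
\|Y\|_X\le C\|Y\|_{H^{2d}}\le CN^d\big(\|w\|_2+\|z\|_2\big)\le CN^d\cR^{1/2}.
\]

For the velocity, Lemma \ref{lem:proj} yields $\|w-P_Nw\|_2^2\le C(\delta/N+\delta^{2/r_0})$.

For the internal energy, we have $z\in H^1$, and almost everywhere
\[
\nabla z=e\nabla\zeta+(e-\vt)\nabla\ln\vt\ \text{ on }\{e<8e_*\},\qquad\nabla z=-\nabla\vt\ \text{ on }\{e\ge8e_*\}.
\]
In both cases $|\nabla z|^2\le C(|\nabla\zeta|^2+h)$. Therefore
\[
\|z-Q_Nz\|_2^2\le N^{-1}\|\nabla z\|_2^2\le C\delta/N .
\]
Let $\tilde\vt=\vt+Q_Nz$. By assumption and Lemma \ref{lem:strong}(a), it takes values in $[e_*/2,2e_*]$. On $\{e\le8e_*\}$ we have $e-\tilde\vt=z-Q_Nz$, and hence $h(e,\tilde\vt)\le C|z-Q_Nz|^2$. On $\{e>8e_*\}$ we have $h(e,\tilde\vt)\le e\le Cf^{2/\sigma}$. Finally, $f^2\le Ch(e,\vt)$ by \eqref{eq:h}, so $\|f\|_{H^1}^2\le C\delta$. The Sobolev embedding gives
\[
\int f^{2/\sigma}\le C\|f\|_{H^1}^{2/\sigma}\le C\delta^{1/\sigma}.
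\]
Adding the three contributions and using $\delta\le1$ proves the claim.
\end{proof}

We can now carry out the iteration described in the introduction.

\begin{proposition}[Small relative entropy implies regularity]\label{prop:eps}
There are $\eps_1>0$ and $K_3>0$ with the following property. Let $t_0\in\cG$ and $\cH(t_0)\le\eps_1$, and put $J=[t_0+\frac12,t_0+1]$. Then $(u,e-e_*)$ coincides almost everywhere on $J\times\Omega$ with a reference solution $V$, we have $\mu=\delta_{Du}$ there, and
\[
\|V\|_{\bE(J)}\le K_3\,\cH(t_0)^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $\Lambda\ge4^{d+1}$ with $\Lambda^\gamma\ge2^{1+\gamma}$, and put
\[
K_4=LK_2K_1^{1/2}(16K_1K_2\Lambda)^d .
\]
We choose $\eps_1>0$ so small that
\begin{equation}\label{eq:eps1}
8K_1\eps_1\le1,\qquad K_2(8K_1)^{1+\gamma}\eps_1^\gamma\le\frac1{2\Lambda},\qquad3K_4\eps_1^{1/2}\le\frac{\eps_0}L .
\end{equation}
For $k\ge0$ we set
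\[
\rho_k=\Lambda^{-k}\cH(t_0),\qquad\tau_k=2^{-k-2},\qquad\delta_k=8K_12^k\rho_k,\qquad N_k=16K_1K_2\Lambda2^k .
\]
The choice of $\Lambda$ and \eqref{eq:eps1} imply
\begin{equation}\label{eq:param}
\delta_k\le1,\qquad K_2\frac{\delta_k}{N_k}=\frac{\rho_{k+1}}2,\qquad K_2\delta_k^{1+\gamma}\le\frac{\rho_{k+1}}2 .
\end{equation}

We construct times $t_k\in\cG$ with $t_k<t_{k+1}<t_k+\tau_k$, and reference solutions $V_k$ on $J_k=[t_k,t_0+1]$, such that
\begin{equation}\label{eq:ind}
\cR\big(u(t_k),e(t_k)\,\big|\,V_k(t_k)\big)\le\rho_k,\qquad\|V_{k+1}-V_k\|_{\bE(J_{k+1})}\le K_42^{-k}\rho_0^{1/2}.
\end{equation}
Note that $t_k+\tau_k<t_0+\frac12$ for all $k$. We start with the equilibrium $V_0=0$.

Suppose that $V_0,\dots,V_k$ have been found. The norm of $\bE$ does not increase under restriction to a subinterval. Summing the increments in \eqref{eq:ind} therefore gives
\begin{equation}\label{eq:Vk}
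\|V_k\|_{\bE(J_k)}\le2K_4\rho_0^{1/2}.
\end{equation}
Let $\cR$ and $\cD$ be formed with $V_k$. By Proposition \ref{prop:stab}, we have $\cR\le K_1\rho_k$ on $\cG\cap J_k$, and the mean of $\cR+\cD$ over $(t_k,t_k+\tau_k)$ is at most $2K_1\rho_k/\tau_k=\delta_k$. Thus this interval contains a time $t_{k+1}\in\cG$ at which $\cR+\cD\le\delta_k$.

At that time we apply Proposition \ref{prop:EEP2} with $N=N_k$. Since $2^d\Lambda^{-1/2}\le1/2$, the correction $Y_k$ satisfies
\[
\|Y_k\|_X\le K_2N_k^d(K_1\rho_k)^{1/2}\le\frac{K_4}L\,2^{-k}\rho_0^{1/2}.
\]
By \eqref{eq:Vk} and \eqref{eq:eps1}, we have $\|V_k(t_{k+1})+Y_k\|_X\le\eps_0/L$. Lemma \ref{lem:strong}(b) provides a reference solution $V_{k+1}$ on $J_{k+1}$ with initial value $V_k(t_{k+1})+Y_k$. Lemma \ref{lem:strong}(c) gives the second estimate in \eqref{eq:ind}. Proposition \ref{prop:EEP2} and \eqref{eq:param} give the first one with $k+1$ in place of $k$. This completes the construction.

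Every $J_k$ contains $J$. By \eqref{eq:ind}, the $V_k$ converge in $\bE(J)$. Their limit $V$ is a reference solution because $\cN$ is continuous, and \eqref{eq:Vk} gives the asserted bound with $K_3=2K_4$. Proposition \ref{prop:stab} shows that
\[
\sup_{t\in\cG\cap J}\cR\big(u(t),e(t)\,\big|\,V_k(t)\big)+\int_J\int\av{\Phi(A-Dv_k)}\le K_1\rho_k\longrightarrow0 .
\]
Since $V_k\to V$ in $C(J;C^1(\overline\Omega))$, we conclude that $(u,e)=(v,\vt)$ almost everywhere. By Fatou's lemma $\av{\Phi(A-Dv)}=0$, which means $\mu=\delta_{Dv}$.
\end{proof}

\subsection{Convergence to equilibrium}

Let $\lambda_{\rm St}$ be the first eigenvalue of $\cA$, and let $\lambda_{\rm Neu}$ be the first positive eigenvalue of the Neumann Laplacian. At fixed total energy, the linearized system has the spectral gap
\[
\lambda=\min\{\nu_*\lambda_{\rm St},\ \kappa_*\lambda_{\rm Neu}\}.
\]

\begin{theorem}[Eventual regularity and exponential convergence]\label{thm:main}
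Let $d\ge2$, and assume \eqref{eq:ass} with $r>1$ and $r\ge2d/(d+2)$. Let $p\in(d+2,\infty)$ and $E,\ue>0$. There are $T_*$ and $C$, depending only on $\Omega,\nu,\kappa,r,p,\ue$ and $E$, such that every solution in the sense of Definition \ref{def:sol} has the following properties after modification on a null set. For $t\ge T_*$ we have $\mu=\delta_{Du}$, the pair $(u,e)$ is a strong solution on every compact subinterval of $[T_*,\infty)$, and
\[
\|u(t)\|_{C^1(\overline\Omega)}+\|e(t)-e_*\|_{C^1(\overline\Omega)}\le C\exp(-\lambda t)\qquad\text{for all }t\ge T_* .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:decay}, there is $T>0$ such that $\cH\le\eps_1$ on $\cG\cap[T,\infty)$. Given $t\ge T+1$, choose $t_0\in\cG\cap(t-\frac78,t-\frac58)$. Proposition \ref{prop:eps} shows that the solution is strong on $[t-\frac18,t+\frac18]$, with $\mu=\delta_{Du}$, and that
\begin{equation}\label{eq:smooth}
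\omega(t):=\|u(t)\|_{C^1}+\|e(t)-e_*\|_{C^1}\le C\,\cH(t_0)^{1/2}.
\end{equation}
The continuous representatives agree where these intervals overlap. This proves the regularity on $[T+1,\infty)$. Together with \eqref{eq:decay}, it also gives $\omega(t)\le C\exp(-ct)$.

It remains to identify the rate. We choose $T_*\ge T+1$ so large that the terms $C\omega$ below are at most $1/2$ for $t\ge T_*$. Let $\bar e=\int e$ and
\[
\mathcal Q=\|u\|_2^2+e_*^{-1}\|e-\bar e\|_2^2 .
\]
We use Lemma \ref{lem:family} with $s=\ln$, the identity $2\|Du\|_2^2=\|\nabla u\|_2^2$ and the two Poincar\'e inequalities. They give
\begin{align*}
-\ddt\cH&\ge e_*\int\Big(\frac\Sigma e+\kappa(e)\frac{|\nabla e|^2}{e^2}\Big)\\
&\ge(1-C\omega)\Big(\nu_*\|\nabla u\|_2^2+\frac{\kappa_*}{e_*}\|\nabla e\|_2^2\Big)\ge(1-C\omega)\lambda\mathcal Q .
\end{align*}
On the other hand, (ii) implies $\|e-e_*\|_2^2=\|e-\bar e\|_2^2+\frac14\|u\|_2^4$. A Taylor expansion of $h$ then yields $2\cH\le(1+C\omega)\mathcal Q$. Hence
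\[
\ddt\cH\le-2\lambda(1-C\omega)\cH .
\]
Since $\omega$ is integrable, we obtain $\cH(t)\le C\exp(-2\lambda t)$. Inserting this into \eqref{eq:smooth} finishes the proof.
\end{proof}

\begin{remark}
Suppose that $\bS$ does not depend on $e$. Deleting the internal energy from Sections \ref{s:decay} and \ref{s:reg} proves the same result for \eqref{eq:sys1} alone, with $\lambda=\nu_*\lambda_{\rm St}$. It applies to every $u$ that satisfies the conditions on the velocity in (i), the momentum equation (iii) and the energy inequality \eqref{eq:kin}. In this case $\cR=\frac12\|u-v\|_2^2$, and only Step 1 of Proposition \ref{prop:stab} is needed.
\end{remark}

\section{The case $r<2d/(d+2)$}\label{s:sharp}

Below the threshold \eqref{eq:r}, the stress is too weak to remove angular momentum from a concentrated vortex. In even dimensions a symmetry eliminates convection, and this can be made rigorous.

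\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
Let $d\ge4$ be even and $1<r<2d/(d+2)$. Let $\Omega$ be a ball, $\kappa=1$ and $\bS(A)=(1+|A|^2)^{(r-2)/2}A$. There are weak solutions with $e(0)=1$ and arbitrarily small $\|u(0)\|_2$ such that $u\in C([0,\infty);L^2)$ and $u(t)\notin L^\infty(\Omega)$ for every $t\ge0$.
\end{theorem}

\begin{proof}
We center the ball at the origin, identify $\R^d$ with $\mathbb C^{d/2}$, and write $x^\perp=\mathrm ix$. The assumption on $r$ means $d/r-1>d/2$. Hence there is $\alpha\in(0,d/2)$ with
\begin{equation}\label{eq:alpha}
d-\alpha<\frac dr-1 .
\end{equation}
For $\epsilon>0$, let $u_0=\epsilon|x|^{-\alpha-1}x^\perp\in\Ld$.

\emph{Step 1: the velocity.} Define a functional on $\Ld$ by $\frac1r\int(1+|Du|^2)^{r/2}$ for $u\in W_0^{1,r}$ and by $+\infty$ otherwise. It is convex and densely defined, and it is lower semicontinuous by Korn's inequality. By \cite[Chapter III]{Bre73}, it has a unique gradient flow $u\in C([0,\infty);\Ld)$ with $u(0)=u_0$, which is locally Lipschitz for $t>0$. For almost every $t$,
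\begin{equation}\label{eq:stokes}
\int\big(\partial_tu\cdot\varphi+\bS(Du):D\varphi\big)=0\qquad\text{for all }\varphi\in\Ld\cap W_0^{1,r}.
\end{equation}
With $\Sigma=\bS(Du):Du$, the choice $\varphi=u$ gives
\begin{equation}\label{eq:eneq}
\frac12\|u(t)\|_2^2+\int_0^t\!\!\int\Sigma=\frac12\|u_0\|_2^2 .
\end{equation}

By uniqueness, $u(t)$ is equivariant under the unitary group. The value of an equivariant field at $x$ is fixed by the stabilizer of $x$, so the field has the form $g_1(|x|)x+g_2(|x|)x^\perp$. If it belongs to $\Ld$, then $g_1=0$, because the first summand is a gradient. Thus $u$ is tangent to the spheres centered at the origin, and $\Sigma$ is radial.

In the integral $\int u\cdot(u\cdot\nabla)\varphi$ we may replace a divergence-free test field $\varphi$ by its average over the unitary group, which has the form $g(|x|)x^\perp$. The integrand then becomes $g\,u\cdot u^\perp=0$. Hence \eqref{eq:stokes} implies (iii).

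\emph{Step 2: the internal energy.} Let $e_j$ solve $\partial_te_j-\Delta e_j=\min\{\Sigma,j\}$ with Neumann conditions and $e_j(0)=1$. The $e_j\ge1$ are radial and increase to a limit $e$ with $\int e(t)=1+\int_0^t\!\int\Sigma$. By \eqref{eq:eneq}, condition (ii) holds. The functions $\eta_j=\ln e_j$ satisfy
\[
\partial_t\eta_j-\Delta\eta_j=|\nabla\eta_j|^2+\min\{\Sigma,j\}/e_j .
\]
Integration shows that $\nabla\eta_j$ is bounded in $L^2$. We have $u\cdot\nabla\eta=0$ because $\eta$ is radial, so (iv) follows by lower semicontinuity. Thus $(u,e)$ is a weak solution.

\emph{Step 3: the singularity persists.} Let $\chi\ge0$ be smooth, nonzero and supported in $(1,2)$. For small $\ell$, put $\varphi_\ell=\chi(|x|/\ell)\,x^\perp/\ell$. By scaling,
\[
\int u_0\cdot\varphi_\ell=c_1\epsilon\,\ell^{d-\alpha},\qquad\|D\varphi_\ell\|_r=c_2\,\ell^{d/r-1},\qquad\|\varphi_\ell\|_1=c_3\,\ell^d
\]
with $c_1,c_2,c_3>0$. Since $r<2$, we have $|\bS(Du)|^{r'}\le\Sigma$. H\"older's inequality, \eqref{eq:stokes} and \eqref{eq:eneq} give
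\[
\Big|\int(u(t)-u_0)\cdot\varphi_\ell\Big|\le c_2\big(\tfrac12\|u_0\|_2^2\big)^{1/r'}t^{1/r}\ell^{d/r-1}.
\]
For fixed $t$, the right-hand side is $o(\ell^{d-\alpha})$ as $\ell\to0$, by \eqref{eq:alpha}. Therefore $\|\varphi_\ell\|_1^{-1}\int u(t)\cdot\varphi_\ell\to\infty$, and $u(t)$ is unbounded.
\end{proof}

\appendix
\section{Appendix}\label{s:app}

The first lemma is the Sobolev inequality with coefficient one in front of the $L^2$-norm, which is used in \cite{HHMM} with the exponent $4$. The proof is the classical tightening argument, see \cite[Section 6.2]{BGL14}.

\begin{lemma}\label{lem:sob}
Let $q=2/\sigma$. Every positive $g\in H^1(\Omega)$ satisfies $\|g\|_q^2\le\|g\|_2^2+C\|\nabla g\|_2^2$.
\end{lemma}

\begin{proof}
Let $\bar g=\int g$ and $\psi(\theta)=\|\bar g+\theta(g-\bar g)\|_q^2$ for $\theta\in[0,1]$. Then $\psi'(0)=0$. Since $q>2$, differentiating twice and using H\"older's inequality gives $\psi''\le2(q-1)\|g-\bar g\|_q^2$. Hence
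\[
\|g\|_q^2\le\bar g^2+(q-1)\|g-\bar g\|_q^2 .
\]
We conclude with $\bar g\le\|g\|_2$ and the Sobolev--Poincar\'e inequality.
\end{proof}

\begin{lemma}\label{lem:young}
Let $r>1$. For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $m\in[0,1]$ and all matrices $W$,
\[
m|W|\big(1+(1+|W|)^{r-2}\big)\le\epsilon\,\Phi(W)+C_\epsilon m^2 .
\]
\end{lemma}

\begin{proof}
The quotient of the left-hand side and $\Phi(W)$ is at most $((1+|W|)^{2-r}+1)/|W|$. Since $r>1$, this is at most $\epsilon$ when $|W|$ exceeds some $R_\epsilon$. For $|W|\le R_\epsilon$, the left-hand side is bounded by a multiple of $m|W|$, and $\Phi(W)$ is comparable to $|W|^2$. Young's inequality applies.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $r_0\in(1,2)$ with $2d/(d+2)\le r_0\le r$, and let $w\in\Ld\cap W_0^{1,r}$. Suppose that $Dw=\av W$ for a measurable family of probability measures on the symmetric matrices, and put $\delta=\int\av{\Phi(W)}$. Then
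\[
\|w-P_Nw\|_2^2\le C\Big(\frac\delta N+\delta^{2/r_0}\Big)\qquad\text{for all }N>0 .
\]
\end{lemma}

\begin{proof}
We split $Dw=W_1+W_2$, where $W_1=\av{W\mathbf 1_{|W|\le1}}$ and $W_2=\av{W\mathbf 1_{|W|>1}}$. Jensen's inequality gives
\[
\|W_1\|_2^2+\|W_2\|_{r_0}^{r_0}\le C\delta .
\]
Let $\xi=w-P_Nw$ and $y=\cA^{-1}\xi$. By the spectral theorem, $\|\nabla y\|_2^2\le N^{-1}\|\xi\|_2^2$. The condition on $r_0$ implies $H^1\subset L^{r_0'}$, so the $H^2$-estimate for the Stokes problem gives $\|\nabla y\|_{r_0'}\le C\|\xi\|_2$. Since $w\in\Ld\cap W_0^{1,r_0}$, we obtain
\[
\|\xi\|_2^2=\int w\cdot\cA y=2\int Dw:Dy\le C\big(N^{-1/2}\delta^{1/2}+\delta^{1/r_0}\big)\|\xi\|_2 ,
\]
which proves the claim.
\end{proof}

\end{document}
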